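\documentclass[preprint,prb,aps]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\NR}{\mathrm{NR}}
\newcommand{\MF}{\mathrm{MF}}
\begin{document}

\title{Exact error of the mean-field theory of electron energy loss in a random system of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nonretarded mean-field theory of Barrera and Fuchs [Phys.\ Rev.\ B \textbf{52}, 3256 (1995)] has been disputed by Fu and Resca. We compare it with the exact longitudinal response of an isotropic system of identical spheres of radius $a$, at any volume fraction $f$. We prove that (A) for a bounded two-particle distribution and absorbing materials, its error, retardation included, is at most of order $[f^2+f(\omega a/c)^2]/(1+ka)^3$ at all wave vectors $k$, (B) it reduces to the Maxwell-Garnett formula for $k\to0$, yet for real positive dielectric constants it is not exact at any $k$, and (C) its leading error at large $k$ has a closed form. That error contains a continuum of gap plasmons, which the mean-field average misses entirely, and whose strength is fixed by the contact value of the two-particle distribution.
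\end{abstract}

\maketitle

Barrera and Fuchs describe the energy loss of fast electrons in a random system of spheres by a dielectric function that depends on the wave vector $k$.\cite{BF} They keep all multipoles, neglect retardation, and replace the moments of each sphere by their averages, so that only the two-particle distribution enters. This is the quasicrystalline approximation,\cite{Lax} which had earlier been applied to spheres in a uniform field.\cite{FMR} Fu and Resca objected that the theory omits retardation and magnetic excitations, that it fails to give the Maxwell-Garnett formula (MGF) for $k\to0$, and that its potential is not properly screened.\cite{FR}

However, the argument of Ref.~\onlinecite{FR} stays within the mean-field approximation, so it cannot tell how far that approximation is from the exact answer. Later work has derived effective local functions from the theory and extended it to distributions of sizes.\cite{FBC} Retardation has been treated for dilute systems,\cite{BRG} and by expansions in correlation functions.\cite{TK} The rigorous results concern long wavelengths. They give the smoothness of the averaged response at small $k$,\cite{smooth} and the error of the MGF at low density, which for a bounded two-particle distribution is of order $f^2$ up to a logarithm.\cite{DG} We know of no error bound valid for all $k$, nor of an explicit formula for the leading error at arbitrary density. Here we obtain both.

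Consider nonoverlapping spheres of radius $a$ and dielectric function $\epsilon_1(\omega)$, in a host with $\epsilon_2(\omega)\ne\epsilon_1(\omega)$. The distribution of the centers $\mathbf x_j$ is stationary, ergodic and isotropic, with number density $n$, volume fraction $f$, and two-particle distribution $ng(r)$. No rate of decay of correlations is assumed. We set $a=1$, so that $k$ and $k_0$ stand for $ka$ and $\omega a/c$. An external charge wave, with a longitudinal current and displacement field $\mathbf e=\hat{\mathbf k}e^{i\mathbf k\cdot\mathbf x}$, produces a field $\mathbf E$ that obeys
\begin{equation}
\mathcal L\mathbf E\equiv\epsilon(\mathbf x)\mathbf E-k_0^{-2}\nabla\times\nabla\times\mathbf E=\mathbf e .
\label{maxwell}
\end{equation}
The exact longitudinal dielectric function is defined by the ensemble average $1/\epsilon_e(k)=\langle\mathbf e^*\cdot\mathbf E\rangle$. Let
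\begin{equation}
u=\frac{\epsilon_2}{\epsilon_2-\epsilon_1},\qquad
\Delta=\frac{\epsilon_2-\epsilon_1}{\epsilon_2+\epsilon_1}=\frac1{2u-1}.
\end{equation}
For $k_0>0$ we assume $\mathrm{Im}\,\epsilon_1>0$ and $\mathrm{Im}\,\epsilon_2>0$. We also allow the nonretarded problem, $k_0=0$, in which the field $\mathbf E_0$ is curl free and only the divergence of Eq.~(\ref{maxwell}) is imposed. There we only need $u\notin[0,1]$, which admits a vacuum host, and we write $\epsilon_\NR$ for $\epsilon_e$. It has the spectral representation
\begin{equation}
\frac{\epsilon_2}{\epsilon_\NR(k)}=1+\int_0^1\frac{d\mu_k(s)}{u-s}.
\label{spectral}
\end{equation}
For Drude spheres in vacuum $u=\omega^2/\omega_p^2$, so $\mu_k$ is essentially the loss spectrum. We denote by $\epsilon_\MF$ and $\mu_k^\MF$ the corresponding quantities in the theory of Ref.~\onlinecite{BF}, evaluated with the true $g(r)$. Throughout, $C$ denotes constants that depend at most on $\epsilon_1$ and $\epsilon_2$. Our results are the following.

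(A) If $g(r)\le g_m$, with $g_m\ge1$, then for all $k>0$
\begin{equation}
\left|\frac1{\epsilon_e(k)}-\frac1{\epsilon_\MF(k)}\right|\le C\,\frac{g_mf^2+fk_0^2}{(1+k)^3}.
\label{A}
\end{equation}

(B) For $k\to0$, $\epsilon_\MF$ tends to the MGF. Nevertheless, if $g$ is bounded and $\epsilon_1,\epsilon_2$ are real and positive, then $\epsilon_\NR-\epsilon_\MF$ is nonzero, with the sign of $\epsilon_1-\epsilon_2$, at every $k$ and in the limit $k\to0$.

(C) Let $N(\delta)$ be the mean number of spheres separated from a given one by a gap of at most $\delta$. Suppose that $N(\delta)/\delta^\gamma\to A>0$ for $\delta\to0$, where $0\le\gamma\le1$. Define a measure $\nu$ on $(0,1)$ by
\begin{equation}
\frac{d\nu}{ds}=\frac{3fA}{4}\,\lambda^\gamma\,\frac{I(0)\pm I(\lambda)}{|2s-1|},\qquad
I(\lambda)=\int_0^\infty\frac{\cos\lambda x\,dx}{(1+x^2)^{(3-\gamma)/2}},
\label{nu}
\end{equation}
where $\lambda=-\ln|2s-1|$ and $\pm$ is the sign of $2s-1$. Then, for $k\to\infty$ at fixed $k_0$,
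\begin{equation}
\frac1{\epsilon_e}-\frac1{\epsilon_\MF}
=\frac{\Delta^2}{\epsilon_2k^{2+\gamma}}\int_0^1\frac{(2s-1)^2\,d\nu(s)}{u-s}
-\frac{3\pi f\Delta^2k_0^2}{2k^3}+o(k^{-2-\gamma}).
\label{C1}
\end{equation}
Moreover, for every closed interval $S$ contained in $(0,\frac12)$ or $(\frac12,1)$,
\begin{equation}
k^{2+\gamma}\mu_k(S)\to\nu(S),\qquad k^{2+\gamma}\mu^\MF_k(S)\to0 .
\label{C2}
\end{equation}

A hard-sphere fluid with contact value $g_c=g(2^+)$ has $\gamma=1$ and $A=12fg_c$. In that case $I(\lambda)=\frac\pi2e^{-\lambda}$, and Eq.~(\ref{nu}) becomes
\begin{equation}
\frac{d\nu}{ds}=9\pi f^2g_c\,\frac{s}{|2s-1|}\ln\frac1{|2s-1|}.
\end{equation}
With $y=(2s-1)^2$, the integral in Eq.~(\ref{C1}) is $\frac{9\pi}4f^2g_c\Delta\int_0^1\ln(1/y)(1+\Delta y)(1-\Delta^2y)^{-1}dy$. In terms of the dilogarithm, this gives
\begin{equation}
k^3\left(\frac1{\epsilon_e}-\frac1{\epsilon_\MF}\right)\to
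\frac{9\pi f^2g_c}{4\epsilon_2}\left[(1+\Delta)\,\mathrm{Li}_2(\Delta^2)-\Delta^2\right]-\frac{3\pi}2f\Delta^2k_0^2 .
\label{fluid}
\end{equation}
So both terms of the bound (\ref{A}) are sharp. A packing with $Z$ contacts per sphere has instead $\gamma=0$, $A=Z$ and $I(\lambda)=\lambda K_1(\lambda)$, with $K_1$ a modified Bessel function. Its error falls off only as $k^{-2}$. These formulas involve no expansion in the density or in the dielectric contrast.

We begin the derivation with the standard operator form of the nonretarded problem.\cite{BGP} We work with random fields $\mathbf F$ for which $e^{-i\mathbf k\cdot\mathbf x}\mathbf F$ is stationary, with scalar product $(\mathbf F,\mathbf F')=\langle\mathbf F^*\cdot\mathbf F'\rangle$. These are superpositions of waves with wave vectors $\mathbf k+\mathbf Q$. The values of $\mathbf Q$ that can carry a discrete weight form a countable set invariant under rotations, so only $\mathbf Q=0$ can. There is thus no weight at $\mathbf k+\mathbf Q=0$, and every field splits uniquely into a curl-free part $\Gamma\mathbf F$ and an orthogonal divergence-free part $(1-\Gamma)\mathbf F$. By uniqueness, a splitting found for one sphere or one pair may be summed over the system whenever the sum converges absolutely.

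Let $\chi$ be the indicator function of the spheres, $\mathbf b=\chi\mathbf e$, and $H=\chi\Gamma\chi$, so that $0\le H\le1$. With $\mathbf P=(\epsilon_2-\epsilon_1)\chi\mathbf E_0$, Gauss's law reads $\epsilon_2\mathbf E_0=\mathbf e+\Gamma\mathbf P$. Hence
\begin{equation}
\mathbf P=(u-H)^{-1}\mathbf b,\qquad \epsilon_2/\epsilon_\NR=1+(\mathbf b,\mathbf P),
\label{exact}
\end{equation}
which is Eq.~(\ref{spectral}). Let $\Pi$ be the orthogonal projector onto the fields $\sum_je^{i\mathbf k\cdot\mathbf x_j}\mathbf p(\mathbf x-\mathbf x_j)$, where $\mathbf p$ is nonrandom and supported in the unit sphere. Applying $\Pi$ amounts to fixing one sphere and averaging over all the others. The mean-field theory is Eq.~(\ref{exact}) with $H$ replaced by $\Pi H\Pi$: all spheres carry the same moments up to the phase, and their coupling is averaged with $g(r)$.

Write $H=H_0+W$, where $H_0$ gives the field of each sphere on itself and commutes with $\Pi$. On one sphere, $H_0$ has the eigenvalue 1 on gradients of functions that vanish at the surface, and 0 on divergence-free fields tangent to the surface. Neither kind produces a field outside. The remaining, multipolar, modes are the gradients of solid harmonics, with eigenvalues $s_l=l/(2l+1)$, $l\ge1$. They form a subspace invariant under $H$. We have $\mathbf b=\mathbf b_v+\sum_{l\ge1}\mathbf b_l$, where $H\mathbf b_v=\mathbf b_v$ and, in a sphere at the origin,
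\begin{equation}
\mathbf b_l=\nabla(r^ly_l),\qquad
y_l=i^{l-1}(2l+1)\frac{j_l(k)}k\,P_l(\hat{\mathbf k}\cdot\hat{\mathbf x}).
\end{equation}
Thus $\|\mathbf b_l\|^2=3fl(2l+1)j_l^2/k^2$. The field of this mode outside the sphere is $s_l\nabla(r^{-l-1}y_l)$.

We need some standard properties of the spherical Bessel functions $j_l(k)$:\cite{Bessel}
\begin{gather}
\sum_{l\ge0}j_l^2=\frac{\mathrm{Si}(2k)}{2k},\qquad
\sum_{l\ge0}(2l+1)j_l^2=1,\qquad
\sum_{l\ge1}l(l+1)(2l+1)j_l^2=\frac{2k^2}3,\label{sums}\\
\frac{|j_l|}k\le\frac{Cl}{(1+k)^2}\quad(l\ge1),\qquad
|j_l|\le\frac Ck\quad(l\le k/2).\label{jbounds}
\end{gather}
They imply $\sum_{l\ge1}j_l^2/k^2\le C(1+k)^{-3}$. Splitting the sum at $l=k/2$, they also give, for $k\ge2$ and $\eta\le\frac12$,
\begin{equation}
\sum_{l\ge1}l^{1-\gamma}j_l^2\le Ck^{-\gamma},\qquad
\sum_{1\le l\le\eta k}l^{1-\gamma}j_l^2\le C\eta k^{-\gamma}.
\label{gsum}
\end{equation}

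The basic estimate concerns the field that the spheres exert on one another. For a sequence with $|c_l|\le1$, let $\mathbf G[c_l]=W\sum_l(c_l/s_l)\mathbf b_l$. This is the field produced inside each sphere by all the others, when each has the exterior potential $\varphi=\sum_lc_lr^{-l-1}y_l$, up to its phase. We call a neighbor near if its center is closer than 4, and we split $\mathbf G$ into near and far parts accordingly.

A sphere has a bounded number of near neighbors, so their squared fields may be added at the cost of a constant. Consider the concentric surface at height $t$ above a sphere. A neighbor reaches it only if the gap is at most $t$, and then covers a fraction at most $t$ of it. By isotropy, any given point of that surface is covered with probability at most $tN(t)$. The angular integral of $|\nabla\varphi|^2$ is $4\pi k^{-2}\sum_l|c_l|^2(l+1)(2l+1)^2j_l^2(1+t)^{-2l-4}$. Therefore
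\begin{equation}
\|\mathbf G_{\rm near}\|^2\le\frac{Cf}{k^2}\sum_l|c_l|^2l^3j_l^2\int_0^4\frac{tN(t)\,dt}{(1+t)^{2l}} .
\label{near}
\end{equation}

For the far part we claim that
\begin{equation}
\|\mathbf G_{\rm far}\|^2\le\frac{Cf}{(1+k)^4}\Big[f^2+\Big\langle\sum_{j\ne0}|\mathbf x_j|^{-4}\Big\rangle_0\Big],
\label{far}
\end{equation}
where $\langle\ \rangle_0$ is the average with a sphere at the origin. By Eq.~(\ref{jbounds}), the multipoles $l\ge2$ of a far neighbor produce a field at most $C(1+k)^{-2}|\mathbf x_j|^{-4}$, and so does the dipole of a near neighbor. Since $\sum_j|\mathbf x_j|^{-4}\le C$ for nonoverlapping spheres, these fields satisfy Eq.~(\ref{far}). It suffices then to bound the dipolar field of all the other spheres, whose sum is not absolutely convergent.

We do so with a device related to those of Refs.~\onlinecite{DG} and \onlinecite{GV}. Let $D_j$ be the distance from $\mathbf x_j$ to the nearest center, or $2f^{-1/3}$ if that is smaller. Spread the dipole of sphere $j$ uniformly over the concentric ball of radius $D_j/2$. These balls are disjoint, and the field of each outside itself is unchanged. The new polarization $\bm\sigma$ has modulus $vw$, where $v\le C(1+k)^{-2}$, and $w=(2/D_j)^3$ in ball $j$ and $w=0$ elsewhere. In each ball the field of the other dipoles is $\Gamma\bm\sigma-\bm\sigma/3$. It is harmonic there, so its mean square over the sphere does not exceed that over the ball. Now $\Gamma$ is bounded in the $L^3$ norm, by the Calder\'on-Zygmund inequality, which carries over to stationary fields with the same constant.\cite{Calderon} H\"older's inequality then bounds the squared norm of the dipolar field by
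\begin{equation}
\langle w|\Gamma\bm\sigma-\bm\sigma/3|^2\rangle\le Cv^2\langle w^3\rangle=Cv^2f\langle(2/D_0)^6\rangle_0 .
\end{equation}
Since $D_0^{-6}\le f^2+\sum_j|\mathbf x_j|^{-4}$, Eq.~(\ref{far}) follows.

If $g\le g_m$, then $N(t)\le Cfg_mt$ for $t\le4$, and the average in Eq.~(\ref{far}) is at most $Cfg_m$. So
\begin{equation}
\|\mathbf G[c_l]\|^2\le Cg_mf^2(1+k)^{-3}.
\label{Guniform}
\end{equation}
Under the hypothesis of (C), the integral in Eq.~(\ref{near}) is $O(l^{-2-\gamma})$. Put $\kappa=k^{-1-\gamma/2}$. The far part and any finite set of multipoles contribute only $O(k^{-2})=o(\kappa)$ to the norm. With Eq.~(\ref{gsum}), we obtain for $k\to\infty$
\begin{equation}
\|\mathbf G[c_l]\|=O(\kappa),\qquad
\|\mathbf G[c_l]\|=o(\kappa)\ \text{ if } c_l\to0 .
\label{Gsmall}
\end{equation}

We can now prove (A). Let $\mathbf P_1=(u-H_0)^{-1}\mathbf b$ be the response of independent spheres, and let $\mathbf G=W\mathbf P_1=\mathbf G[s_l/(u-s_l)]$. A tilde will mark quantities computed with the complex conjugate dielectric functions. From $\mathbf P=\mathbf P_1+(u-H)^{-1}\mathbf G$ we have
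\begin{equation}
(\mathbf b,\mathbf P)=(\mathbf b,\mathbf P_1)+(\tilde{\mathbf P}_1,\mathbf G)+(\tilde{\mathbf G},(u-H)^{-1}\mathbf G).
\end{equation}
The same identity holds in the mean-field theory, with the same first two terms. Subtracting,
\begin{equation}
\frac{\epsilon_2}{\epsilon_\NR}-\frac{\epsilon_2}{\epsilon_\MF}
=(\tilde{\mathbf G},(u-H)^{-1}\mathbf G)-(\Pi\tilde{\mathbf G},(u-\Pi H\Pi)^{-1}\Pi\mathbf G).
\label{error}
\end{equation}
Together with Eq.~(\ref{Guniform}), this proves Eq.~(\ref{A}) for $k_0=0$.

To include retardation, note that $\epsilon_1$, $\epsilon_2$ and $-1$ lie in one open half plane bounded by a line through the origin. After multiplication by a phase, $\mathcal L$ is therefore coercive for the squared norm $\|\mathbf E\|^2+k_0^{-2}\|\nabla\times\mathbf E\|^2$, and Eq.~(\ref{maxwell}) has a unique solution. The field $\mathbf J=\epsilon\mathbf E_0-\mathbf e=-(1-\Gamma)\mathbf P$ is divergence free, and $\mathbf E-\mathbf E_0=-\mathcal L^{-1}\mathbf J$. Using $\mathbf e=\epsilon^*\tilde{\mathbf E}_0-\tilde{\mathbf J}$ and $(\tilde{\mathbf E}_0,\mathbf J)=0$, we find
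\begin{equation}
\frac1{\epsilon_e}-\frac1{\epsilon_\NR}=(\tilde{\mathbf J},\mathcal L^{-1}\mathbf J).
\label{ret}
\end{equation}
Let $Y=k_0^2(k_0^2-\nabla^2)^{-1}$ and $\|\mathbf F\|_*^2=(\mathbf F,Y\mathbf F)$. On divergence-free fields this is the dual of the norm above, so the modulus of Eq.~(\ref{ret}) is at most $C\|\tilde{\mathbf J}\|_*\|\mathbf J\|_*$. Also, $\|\mathbf F\|_*\le\|\mathbf F\|$ and $\|\nabla\times\mathbf F\|_*\le k_0\|\mathbf F\|$.

For one sphere, let $h_l=r^ly_l$ inside and $h_l=r^{-l-1}y_l$ outside. A harmonic function $h$, homogeneous of degree $p$, obeys $\nabla\times(\mathbf x\times\nabla h)=-(p+1)\nabla h$. It follows that the multipolar part of $\mathbf P_1$ in that sphere equals $\nabla\varphi-\nabla\times\mathbf m$ throughout space, with
\begin{equation}
\varphi=\sum_l\frac{s_lh_l}{u-s_l},\qquad
\mathbf m=\sum_l\frac{\mathbf x\times\nabla h_l}{(2l+1)(u-s_l)} .
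\end{equation}
Direct integration gives
\begin{equation}
\int\tilde{\mathbf m}^*\cdot\mathbf m\,d^3x=\frac{8\pi}{k^2}\sum_{l\ge1}\frac{l(l+1)}{(2l-1)(2l+3)}\,\frac{j_l^2}{(u-s_l)^2},
\label{mnorm}
\end{equation}
and the same formula, with $|u-s_l|^2$ in the denominator, for $\int|\mathbf m|^2d^3x$. Fix a smooth cutoff $\zeta(r)$, with values in $[0,1]$, equal to 1 for $r\le2$ and to 0 for $r\ge3$. Replacing $\varphi$ and $\mathbf m$ by $\zeta\varphi$ and $\zeta\mathbf m$ leaves a remainder supported in $2\le r\le3$ and bounded by $C(1+k)^{-2}$. Let $\mathbf M$ and $\mathbf V$ be the sums of $\zeta\mathbf m$ and of the remainder over all spheres, with their phases. Then $\nabla\cdot\mathbf M=0$, and
\begin{equation}
\mathbf J=\nabla\times\mathbf M-(1-\Gamma)\left[\mathbf V+(u-H)^{-1}\mathbf G\right].
\label{J}
\end{equation}
Each point receives a bounded number of terms, so $\|\mathbf M\|^2\le Cf(1+k)^{-3}$ by Eq.~(\ref{mnorm}). The kernel $k_0^2e^{-k_0r}/4\pi r$ of $Y$ is positive and has unit integral. Separating the contributions of equal and of distinct spheres, we get $\|\mathbf V\|_*^2\le C(fk_0^2+g_mf^2)(1+k)^{-4}$. The last term of Eq.~(\ref{J}) is bounded by Eq.~(\ref{Guniform}). This completes the proof of (A).

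We turn to (B). Remove the factor $e^{i\mathbf k\cdot\mathbf x}$ from all fields, so that $\mathbf b$ and $\Pi$ depend at most on the direction $\hat{\mathbf k}$. By dominated convergence in $\mathbf Q$, $\Gamma$ is strongly continuous in $k$, and for $k\to0$
\begin{equation}
\Gamma\mathbf F\to\Gamma_0\mathbf F+\hat{\mathbf k}\,\hat{\mathbf k}\cdot\langle\mathbf F\rangle .
\label{kzero}
\end{equation}
Here $\Gamma_0$ is the longitudinal projector on the components $\mathbf Q\ne0$. So $\epsilon_\NR$ and $\epsilon_\MF$ are continuous in $k$ and have limits at $k=0$. For a constant vector $\mathbf v$, the average of $\Gamma_0\chi\mathbf v$ inside a sphere is the gradient of a harmonic function, and by isotropy it is a multiple of $\mathbf v$. The symbol of $\Gamma_0$ has unit trace and $\chi$ has variance $f(1-f)$, so that multiple is $(1-f)/3$. The last term of Eq.~(\ref{kzero}) adds $f$ when $\mathbf v=\hat{\mathbf k}$. Thus $\Pi H\Pi\mathbf b=\frac13(1+2f)\mathbf b$ in the limit, and
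\begin{equation}
\frac{\epsilon_2}{\epsilon_\MF(0)}=1+\frac f{u-(1+2f)/3}=\frac{1-f\alpha}{1+2f\alpha},\qquad
\alpha=\frac{\epsilon_1-\epsilon_2}{\epsilon_1+2\epsilon_2}.
\end{equation}
This is the MGF, as stated in Ref.~\onlinecite{BF}.

The contrary conclusion of Ref.~\onlinecite{FR} comes from combining two different geometries. The polarization in Eq.~(9) of that paper is correct for a longitudinal wave in an unbounded system. In such a wave, with a vacuum host, the average field is the applied field minus $4\pi$ times the average polarization. With that field, their Eq.~(9) yields the MGF. Their Eqs.~(10) and (11) use instead the field in a finite spherical sample, or the bare field.

The mean-field theory is nevertheless never exact. Let $u$ be real, let $k\ge0$, and put $\mathbf P_\MF=(u-\Pi H\Pi)^{-1}\mathbf b$ and $\mathbf R=(1-\Pi)W\mathbf P_\MF$. Then $\mathbf P=\mathbf P_\MF+(u-H)^{-1}\mathbf R$ and $(\mathbf P_\MF,\mathbf R)=0$, so
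\begin{equation}
\frac{\epsilon_2}{\epsilon_\NR}-\frac{\epsilon_2}{\epsilon_\MF}=(\mathbf R,(u-H)^{-1}\mathbf R).
\end{equation}
This has the sign of $u$, as expected from the variational character of the approximation,\cite{Willis} and it vanishes only if $\mathbf R=0$.

Suppose that $\mathbf R=0$, and let $\Phi$ be the potential of $\Gamma\mathbf P_\MF$ minus that of the sphere at the origin. Inside that sphere $\nabla\Phi$ is nonrandom, hence symmetric about the axis $\hat{\mathbf k}$. So $(\hat{\mathbf k}\times\mathbf x)\cdot\nabla\Phi=0$ there. Since $g$ is bounded, no two spheres touch, and this equation extends by analyticity to the whole region outside the other spheres. Near sphere $j$, $\Phi$ is the potential $\varphi_j$ of that sphere plus a function that is harmonic across it. Hence $(\hat{\mathbf k}\times\mathbf x)\cdot\nabla\varphi_j$ extends from the exterior to a harmonic function in all space. It decays at infinity, so it is zero. But $\varphi_j$ is symmetric about its own axis, and therefore $(\hat{\mathbf k}\times\mathbf x_j)\cdot\nabla\varphi_j=0$. Choosing $\mathbf x_j$ off the axis, we get $\varphi_j=0$ outside the sphere. Then $\mathbf P_\MF$ has no multipolar part, and neither has $\mathbf b$. This is impossible, because $j_1(k)/k$ and $j_2(k)/k$ never vanish together. This proves (B).

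It remains to prove (C). Let $\mathbf G_0=W\mathbf b=\mathbf G[s_l]$. The main step is to show that, for every continuous function $\tau$ on $[0,1]$,
\begin{equation}
(\mathbf G_0,\tau(H)\mathbf G_0)=\kappa^2\int\tau(s)(s-\tfrac12)^2d\nu+o(\kappa^2),\qquad
\|\Pi\mathbf G_0\|=o(\kappa).
\label{key}
\end{equation}
The idea is to treat each narrow gap as a planar film of slowly varying thickness, as in Derjaguin's approximation,\cite{Derjaguin} carrying the modes found by Ritchie.\cite{Ritchie} We have to show that this is exact at leading order in the full many-sphere problem.

First we localize $\mathbf G_0$. By Eqs.~(\ref{far}) and (\ref{Gsmall}), we may replace it by the near part of $\mathbf G[\frac12]$, with an error $o(\kappa)$. Apart from a monopole term of order $k^{-2}$, the potential of each sphere is then $U/2ik$. Here $U$ is the decaying harmonic function equal to $e^{i\mathbf k\cdot\mathbf x}$ on the surface of that sphere. Fix a small $\eta>0$, and restrict the integral in Eq.~(\ref{near}) to ranges of the height $t$. The range $t<\eta/k$ contributes $O(\eta^{2+\gamma}\kappa^2)$, by the last sum in Eq.~(\ref{sums}). In the range $t>1/\eta k$, the terms $l\le\sqrt\eta\,k$ contribute $O(\sqrt\eta\,\kappa^2)$ by Eq.~(\ref{gsum}), and the others are reduced by a factor exponentially small in $\eta^{-1/2}$. So only the heights $\eta\le kt\le1/\eta$ matter as $\eta\to0$.

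For a pair with gap $\delta$, take the origin at the midpoint and the $z$ axis through the centers, and omit the common phase. Write $\mathbf x=(\bm\rho,z)$ and $\mathbf k=(\mathbf q,k_z)$, with $q=k\sin\theta$. The facing surfaces are $z_\pm=\pm(\delta/2+1-\sqrt{1-\rho^2})$, and the local gap is $d=z_+-z_-\ge\delta+\rho^2$. In the remaining range of heights, $d=O(1/k)$ and $\rho=O(k^{-1/2})$. Magnify by a factor $k$ about the point $(\bm\rho,z_-)$. The lower sphere tends to a horizontal half space, its exterior Poisson kernel tends to that of the half space, and the boundary values have unit modulus. Hence, uniformly in that range,
\begin{equation}
k^{-1}\nabla U=k^{-1}(i\mathbf q-q\hat{\mathbf z})\,e^{i\mathbf q\cdot\bm\rho+ik_zz_--q(z-z_-)}+o(1),
\label{planar}
\end{equation}
and similarly for the upper sphere. The points concerned occupy a volume fraction $O(\kappa^2)$, so the remainder has norm $o(\kappa)$.

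For amplitudes $\alpha_\pm(\bm\rho)$, define the wave packet
\begin{equation}
\mathbf X[\alpha]=\sum_\pm\chi_\pm\alpha_\pm\frac{\mathbf q\pm iq\hat{\mathbf z}}k\,
e^{i\mathbf q\cdot\bm\rho-q|z-z_\pm|}\,\zeta(\sqrt k\,|z|),
\label{packet}
\end{equation}
where $\chi_\pm$ are the indicator functions of the two spheres. In the remaining range, the field given by Eq.~(\ref{planar}) is the packet with
\begin{equation}
\alpha_\pm=\tfrac12e^{-qd+ik_zz_\mp}\,\zeta(\eta kd).
\label{alpha}
\end{equation}
At height $t$ above the opposite sphere, its squared modulus is at most $\sin^2\theta\,e^{-2kt\sin\theta}$. This is to be integrated with the weight $t^{1+\gamma}dt\sin\theta\,d\theta$, and the integral is $O(\kappa^2)$. By dominated convergence, the heights outside our range, and the pairs with $\sin\theta<\eta$, contribute a vanishing fraction of it as $\eta\to0$. From now on, let $\mathbf X[\alpha]$ denote the sum over all pairs with $\sin\theta\ge\eta$. We have shown that
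\begin{equation}
\lim_{\eta\to0}\ \limsup_{k\to\infty}\ \kappa^{-1}\|\mathbf G_0-\mathbf X[\alpha]\|=0 .
\label{approx}
\end{equation}

Each packet lies within $O(k^{-1/2})$ of the midpoint of its pair. The center of any third sphere is at a distance at least $\sqrt3-o(1)$ from that midpoint. So for large $k$ the packets are disjoint and meet no third sphere, whatever the density. By isotropy, a given point of a sphere lies in a packet with probability $O(1/k)$. The Schwarz inequality then gives $\|\Pi\mathbf X\|=O(k^{-1/2})\|\mathbf X\|$, which proves the second part of Eq.~(\ref{key}).

Next we compute the action of $H$. Take any amplitudes supported in $kd\le3/\eta$, with $\alpha_\pm=O(1)$ and $\nabla\alpha_\pm=O(\sqrt k)$, and put
\begin{equation}
\psi_\pm=(ik)^{-1}\alpha_\pm e^{i\mathbf q\cdot\bm\rho-q|z-z_\pm|}\zeta(\sqrt k\,|z|)
\end{equation}
on both sides of the surfaces. Differentiating, one verifies that
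\begin{equation}
\chi_\pm\mathbf X=\tfrac12\nabla\psi_\pm\pm\tfrac i2\nabla\times(\psi_\pm\,\hat{\mathbf z}\times\hat{\mathbf q})
+O\big(k^{-1/2}e^{-q|z-z_\pm|}\big).
\end{equation}
The remainder collects the derivatives of $\alpha_\pm$, $z_\pm$ and $\zeta$. It has the same support as $\psi_\pm$, and its sum over pairs has norm $O(k^{-1/2}\kappa)$. The other two terms are exactly curl free and exactly divergence free, with compact support. So $\Gamma\mathbf X$ is the sum over pairs of $\frac12\nabla(\psi_++\psi_-)$, up to $o(\kappa)$ in norm. Restricting this field to the spheres,
\begin{equation}
H\mathbf X[\alpha]=\mathbf X[K\alpha]+o(\kappa),\qquad
K=\frac12\begin{pmatrix}1&e^{-qd}\\ e^{-qd}&1\end{pmatrix}.
\label{K}
\end{equation}
The amplitudes $K\alpha$ obey the same bounds as $\alpha$. We may therefore iterate, and obtain $\tau(H)\mathbf X[\alpha]=\mathbf X[\tau(K)\alpha]+o(\kappa)$ for every polynomial $\tau$.

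The eigenvalues of $K$ are $s_\pm=\frac12(1\pm e^{-qd})$. The squared components of the amplitude (\ref{alpha}) along its eigenvectors are $(s_\pm-\frac12)^2(1\pm\cos k_zd)\zeta^2$. Integration of a squared packet over $z$ gives a factor $q/k^2$. There are $\frac n2dN(\delta)$ pairs per unit volume, with uniformly distributed axes. To leading order, the area element is $\pi\,\mathrm dd$ for $d\ge\delta$, so integration over $\delta$ gives $N(d)\simeq Ad^\gamma$. Letting $k\to\infty$ and then $\eta\to0$, with $\lambda=qd$, we find that $\kappa^{-2}(\mathbf G_0,\tau(H)\mathbf G_0)$ tends to
\begin{equation}
\frac{3fA}8\int_0^\infty\lambda^\gamma d\lambda\sum_\pm\tau(s_\pm)(s_\pm-\tfrac12)^2
\int_0^{\pi/2}\sin^{1-\gamma}\theta\,[1\pm\cos(\lambda\cot\theta)]\,d\theta .
\end{equation}
The inner integral is $I(0)\pm I(\lambda)$, and $d\lambda=2|ds|/|2s-1|$. This proves Eq.~(\ref{key}) for polynomials. Since $0\le H\le1$ and $\|\mathbf G_0\|=O(\kappa)$, uniform approximation extends it to every continuous $\tau$.

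Now, Eq.~(\ref{Gsmall}) gives $\mathbf G=2\Delta\mathbf G_0+o(\kappa)$ and $\tilde{\mathbf G}=2\Delta^*\mathbf G_0+o(\kappa)$. Substituting these into Eq.~(\ref{error}), and using Eq.~(\ref{key}) with $\tau=1/(u-s)$, we obtain the first term of Eq.~(\ref{C1}).

For Eq.~(\ref{C2}), write $(H-\frac12)(\mathbf b-\mathbf b_v)=\mathbf b'+\mathbf G_0$, with $\mathbf b'=\sum_l(s_l-\frac12)\mathbf b_l$. Equations (\ref{sums}), (\ref{jbounds}) and (\ref{Gsmall}) give $\|\mathbf b'\|=O(\kappa)$ and
\begin{equation}
(H-\tfrac12)\mathbf b'=\sum_l(s_l-\tfrac12)^2\mathbf b_l+\mathbf G[s_l(s_l-\tfrac12)]=o(\kappa).
\end{equation}
Let $\tau$ be continuous and vanish near $\frac12$ and 1, and put $\tau_1=\tau/(s-\frac12)^2$. Then $\tau_1(H)\mathbf b'=o(\kappa)$, so
\begin{equation}
\int\tau\,d\mu_k=(\mathbf b'+\mathbf G_0,\tau_1(H)(\mathbf b'+\mathbf G_0))=\kappa^2\int\tau\,d\nu+o(\kappa^2).
\end{equation}
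In the mean-field theory the same argument applies with $\Pi\mathbf G_0$ in place of $\mathbf G_0$, and gives $o(\kappa^2)$. Since $\nu$ has no atoms, Eq.~(\ref{C2}) follows.

Finally, we evaluate the retardation term (\ref{ret}). Consider the layers of thickness $O(k^{-1/2})$ about the surfaces of the spheres. The integral of the square of a function over a layer is at most $O(k^{-1/2})$ times its squared $H^1$ norm in a neighborhood of the sphere. By duality, a field supported in the layers obeys $\|\mathbf F\|_*=O(k^{-1/4})\|\mathbf F\|$. By Eqs.~(\ref{approx}) and (\ref{K}), $(u-H)^{-1}\mathbf G$ is such a field, up to an arbitrarily small multiple of $\kappa$. So is $\mathbf M$, up to $o(k^{-3/2})$: outside the layer the $l$th term of $\int|\mathbf m|^2d^3x$ is exponentially small in $l/\sqrt k$, which leaves a total of $O(k^{-7/2})$ by Eq.~(\ref{jbounds}). Since also $\|\mathbf V\|=O(k^{-2})$, we have
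\begin{equation}
\|\mathbf J-\nabla\times\mathbf M\|_*=o(\kappa),\qquad\|\mathbf M\|_*=o(k^{-3/2}).
\end{equation}
Put $\mathbf E_1=-Y\nabla\times\mathbf M$. Then $\mathcal L\mathbf E_1=\nabla\times\mathbf M+(\epsilon+1)\mathbf E_1$, and $\|\mathbf E_1\|\le k_0\|\mathbf M\|_*=o(k^{-3/2})$. Up to $o(\kappa^2)$, Eq.~(\ref{ret}) therefore equals
\begin{equation}
(\nabla\times\tilde{\mathbf M},\mathbf E_1)=-k_0^2(\tilde{\mathbf M},(1-Y)\mathbf M)=-k_0^2(\tilde{\mathbf M},\mathbf M)+o(k^{-3}).
\end{equation}
A given point of one layer belongs to another with probability $O(k^{-1/2})$, so distinct spheres contribute $o(k^{-3})$ to the last product. What remains is $n$ times Eq.~(\ref{mnorm}), which is dominated by large $l$. As $\sum_lj_l^2\simeq\pi/4k$, it equals $2\pi^2n\Delta^2/k^3=3\pi f\Delta^2/2k^3$ at leading order. This gives the second term of Eq.~(\ref{C1}), and completes the proof of (C).

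Related effects of close pairs are known. They affect the two-point correlation function at short distances, which governs small-angle scattering at weak contrast.\cite{MW} They also broaden the $k=0$ spectrum of a dilute suspension at order $f^2$.\cite{FJ} Equation (\ref{C1}) holds at arbitrary contrast and density because, at large $k$, different gaps decouple. The mean-field average loses their contribution because it spreads over the whole sphere a field that is concentrated at a few random spots.

Our results have some limitations. They assume local dielectric functions, so $1/k$ must remain large on the atomic scale. The constant in Eq.~(\ref{A}) is not uniform as the damping vanishes, and the treatment of retardation requires an absorbing host. We have considered only the longitudinal response, which is the quantity computed in Ref.~\onlinecite{BF}. A moving electron also drives the transverse response, which adds a separate, velocity-dependent, term to the loss.

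In summary, the mean-field theory of Barrera and Fuchs has the Maxwell-Garnett limit, and its error obeys the bound (\ref{A}) at every wave vector, with retardation entering through $\omega a/c$. For a fluid with bounded $g$ and $g_c>0$, and for real positive dielectric constants, (B) and Eq.~(\ref{fluid}) place the nonretarded error between two positive multiples of $(1+ka)^{-3}$ for all $k$. At large $k$, away from the bulk and planar-surface plasmons, the theory misses the entire leading term of the loss spectrum. That term is the continuum (\ref{nu}), whose strength measures the contact value of a fluid or the coordination number of a packing.

\begin{thebibliography}{99}
\bibitem{BF} R. G. Barrera and R. Fuchs, Phys. Rev. B \textbf{52}, 3256 (1995).
\bibitem{Lax} M. Lax, Phys. Rev. \textbf{85}, 621 (1952).
\bibitem{FMR} L. Fu, P. B. Macedo, and L. Resca, Phys. Rev. B \textbf{47}, 13818 (1993).
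\bibitem{FR} L. Fu and L. Resca, arXiv:cond-mat/9609071.
\bibitem{FBC} R. Fuchs, R. G. Barrera, and J. L. Carrillo, Phys. Rev. B \textbf{54}, 12824 (1996); I. O. Sosa, C. I. Mendoza, and R. G. Barrera, Phys. Rev. B \textbf{63}, 144201 (2001).
\bibitem{BRG} R. G. Barrera, A. Reyes-Coronado, and A. Garc\'{\i}a-Valenzuela, Phys. Rev. B \textbf{75}, 184202 (2007).
\bibitem{TK} S. Torquato and J. Kim, Phys. Rev. X \textbf{11}, 021002 (2021).
\bibitem{smooth} J. Bourgain, J. Stat. Phys. \textbf{172}, 314 (2018); M. Duerinckx, arXiv:2102.06319; M. Duerinckx, M. Lemm, and F. Pagano, arXiv:2406.09909.
\bibitem{DG} M. Duerinckx and A. Gloria, arXiv:2211.05379.
\bibitem{BGP} D. J. Bergman, Phys. Rep. \textbf{43}, 377 (1978); K. Golden and G. Papanicolaou, Commun. Math. Phys. \textbf{90}, 473 (1983).
\bibitem{Bessel} The first two sums are Eqs.~10.1.52 and 10.1.50 of M. Abramowitz and I. A. Stegun, \emph{Handbook of Mathematical Functions} (Dover, New York, 1965). The third is the mean square tangential gradient of $e^{i\mathbf k\cdot\mathbf x}$ on the unit sphere. The first bound follows from $|j_l|\le k^l/(2l+1)!!$ for $k\le1$, and from one integration by parts in $2i^lj_l=\int_{-1}^1P_l(x)e^{ikx}dx$ for $k\ge1$. The second follows from $j_l^2\le k^{-1}[k^2-(l+\frac12)^2]^{-1/2}$ for $k>l+\frac12$; see G. N. Watson, \emph{Theory of Bessel Functions}, 2nd ed. (Cambridge University Press, 1944), Sec.~13.74.
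\bibitem{GV} D. G\'erard-Varet, arXiv:1909.11931.
\bibitem{Calderon} A. P. Calder\'on, Proc. Natl. Acad. Sci. USA \textbf{59}, 349 (1968). One applies the inequality for a truncated kernel to the field restricted to a large ball, takes the ensemble average, and then removes the ball and the truncation.
\bibitem{Willis} J. R. Willis, J. Mech. Phys. Solids \textbf{28}, 307 (1980).
\bibitem{Derjaguin} B. Derjaguin, Kolloid-Z. \textbf{69}, 155 (1934).
\bibitem{Ritchie} R. H. Ritchie, Phys. Rev. \textbf{106}, 874 (1957).
\bibitem{MW} K. Z. Markov and J. R. Willis, Math. Models Methods Appl. Sci. \textbf{8}, 359 (1998).
\bibitem{FJ} B. U. Felderhof and R. B. Jones, Phys. Rev. B \textbf{39}, 5669 (1989).
\end{thebibliography}

\end{document}
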